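\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bT}{\mathbb T}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\begin{document}
\title[Gauge Groups without Local Triviality]{Quantum Principal Bundles
without Local Triviality and Their Gauge Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reduction theorem is proved for quantum principal bundles which need not be
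locally trivial, and whose base may be noncommutative. The structure group is
any coamenable compact matrix quantum group, and the associated vector bundles
are assumed to have the classical ranks. Over a smooth manifold, and over a von
Neumann algebra with an invariant faithful normal trace, such a bundle is
induced from a canonical bundle of the maximal Kac subgroup, and the two
bundles have the same gauge group. Over a general base with an invariant
faithful trace an embedding of gauge groups is obtained. For $q$-deformed Lie
groups the gauge group is shown to be abelian, and the bundles over manifolds
are classified.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper describes the gauge group of a quantum principal bundle in
situations where the bundle has no local trivializations, and possibly no
points at all.

We start from a theorem of \DJ ur\dj evi\'c. Let $G$ be a compact matrix
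quantum group and $G_{cl}$ the group of its points. A locally trivial quantum
principal $G$-bundle $P$ over a compact manifold $M$ is determined by an
ordinary $G_{cl}$-bundle $P_{cl}$ \cite{D1}, and $P$ and $P_{cl}$ have the same
group of vertical automorphisms \cite[Proposition~3.4]{D2}. The proof works with
transition functions, so it needs both a classical base and local triviality.
Gauge transformations of general bundles are treated in \cite{D3} by means of
the translation map, without a reduction of the structure group.

The closest result beyond the locally trivial case is due to Neshveyev and
Yamashita \cite[Theorem~3.1]{NY1}. If $G$ is coamenable, then every unitary
tensor functor on its representations which gives the classical dimensions
factors through the maximal Kac subgroup $K$. The proof uses the categorical
Poisson boundary \cite{NY2}, and the target category must have a simple unit.
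In the language of bundles this covers a base which is a point or a factor.
For classical compact structure groups, criteria for the existence of a
reduction over a noncommutative base were recently given by Wagner \cite{Wa}.

Here we obtain the reduction to $K$, and the comparison of gauge groups, over
bases with an arbitrary centre. Local triviality is replaced by a numerical
condition, which we call classical rank. Over a connected manifold this
condition already holds if $P$ has a single point.

Section~2 fixes the notation and lists the results that we quote.

Section~3 contains the main result, Theorem~\ref{main}. Let $G$ be coamenable
and $P$ of classical rank. Every invariant trace $\tau$ on the base extends
uniquely to a $K$-invariant trace on $P$. If $\tau$ is faithful, the support of
this extension is a principal $K$-bundle $P_\tau$, whose base lies between the
given one and its von Neumann closure. The gauge group of $P$ embeds in that of
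$P_\tau$, with an explicit image. Over a manifold, or over a von Neumann algebra
with $\tau$ normal, the base does not change, $P$ is induced from $P_\tau$, and
the gauge groups coincide.

Section~4 deals with bundles over manifolds. We write down the equations
defining the reduced bundle. We also show, for every $G$, that a bundle with a
point in each fibre is locally trivial. So the theorem of \cite{D2} holds as
soon as $P_{cl}$ covers $M$, which its statement presupposes.

In Section~5 the structure group is a $q$-deformed Lie group. The gauge group is
then abelian, even though the base may be noncommutative. Over a manifold we
list all bundles of classical rank, and find that the locally trivial ones are
exactly those for which certain $U(1)$-valued functions are identically~$1$.
Section~6 shows that neither classical rank nor coamenability can be omitted.

The Appendix proves the estimate on which the reduction depends. It says that
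Woronowicz's modular matrix, tensored with the identity of a suitable
representation, is close to an intertwiner. A related asymptotic description
underlies the Poisson boundary results of \cite{To,NY2}; our proof is a
finite-dimensional entropy computation. The construction of traces from
F\o lner sets goes back to Connes and B\'edos \cite{C,Be}, and the F\o lner
condition for quantum groups is due to Hiai, Izumi and Kyed \cite{HI,Ky}.

\section{Mathematical Background}

Let $G$ be a compact matrix quantum group \cite{W1}, with Hopf *-algebra $\cA$,
comultiplication $\phi$, counit $\epsilon$, antipode $\kappa$ and Haar measure
$h$. Representations are unitary matrices $u=(u_{ij})$ over $\cA$, acting in
spaces $H_u$ of finite dimension $n_u$. We write $\Mor(u,v)$ for the space of
scalar matrices $T$ with $Tu=vT$, and $u\times v$ for the representation with
entries $u_{ij}v_{kl}$. Let $\cT$ be a complete set of irreducible
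representations.

Every $u$ carries a canonical positive invertible matrix $C_u$, the inverse of
the matrix $\rho_u$ of \cite[Chapter~1]{NT}. We have
\begin{gather*}
\kappa^2(u)=C_u^{-1}uC_u,\qquad C_{u\times v}=C_u\otimes C_v,\qquad
\Tr C_u=\Tr C_u^{-1}=d_u,
\end{gather*}
and $TC_u=C_vT$ for $T\in\Mor(u,v)$. Entries will always refer to an orthonormal
basis $e_i$ in which $C_u$ is diagonal, with eigenvalues $\lambda_i$. The
conjugate representation has entries
$\bar u_{ij}=\lambda_i^{-1/2}u_{ij}^*\lambda_j^{1/2}$, and $C_{\bar u}$ has
eigenvalues $\lambda_i^{-1}$. For every $u$, and for $s,t\in\cT$,
\begin{equation}\label{orth}
\sum_j\lambda_ju_{ij}^*u_{kj}=\delta_{ik}\lambda_i,\qquad
h(s_{ij}t_{kl}^*)=\frac{\delta_{st}\delta_{ik}\delta_{jl}}{d_s\lambda_j}.
\end{equation}

For a finite set $\Phi\subseteq\cT$ put $|\Phi|=\sum_{s\in\Phi}n_s^2$. Let
$\partial_w\Phi$ consist of those $s\in\Phi$ for which $s\times w$ has an
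irreducible component outside $\Phi$. Coamenability of $G$ will be used through
the following F\o lner condition \cite[Theorem~3.3 and Section~4]{Ky}: for every
representation $w$ and every $\varepsilon>0$ there is a finite $\Phi$ with
\begin{equation}\label{folner}
|\partial_w\Phi|<\varepsilon|\Phi|.
\end{equation}
Passing to conjugates, we get the same statement with $w\times s$ in place of
$s\times w$.

The maximal Kac subgroup $K$ of $G$ \cite{So} is given by the quotient
$j\colon\cA\to\cA_K$ by the relations $uC_u=C_uu$. Its Haar measure $h_K$ is a
faithful trace, and each of its irreducible representations is contained in some
$j(u)$. Put $\Mor_K(u,v)=\Mor(j(u),j(v))$. By Tannaka--Krein duality \cite{W2},
these spaces form the smallest family of linear spaces which contains all
$\Mor(u,v)$ and all $C_u$, and is closed under compositions, adjoints and tensor
products; see the proof of \cite[Theorem~3.1]{NY1}.

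Now let $\cB$ be a unital *-algebra with a right coaction
$F\colon\cB\to\cB\otimes\cA$ which is a unital *-homomorphism. Let $\cV$ be the
fixed-point algebra and $E=(\id\otimes h)F$ the projection onto it. Denote by
$\cE_u$ the $\cV$-bimodule of rows $y=(y_i)$ over $\cB$ satisfying
$F(y_j)=\sum_iy_i\otimes u_{ij}$. The maps $y\otimes\eta\mapsto y\eta$ identify
$\cB$ with $\bigoplus_{s\in\cT}\cE_s\otimes H_s$. For $y,z\in\cE_u$, unitarity
and \eqref{orth} give
\begin{equation}\label{pair}
yz^*=\sum_iy_iz_i^*\in\cV,\qquad \sum_i\lambda_iz_i^*y_i\in\cV.
\end{equation}

\begin{defn}
A {\it frame} for $u$ is a finite matrix $b=(b_{\alpha i})$ with rows in $\cE_u$
such that $b^*b=1$. The pair $P=(\cB,F)$ is a {\it quantum principal $G$-bundle}
over $\cV$ if every representation has a frame. The {\it gauge group} $\cG(P)$
consists of the *-automorphisms $\gamma$ of $\cB$ which fix $\cV$ pointwise and
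satisfy $F\gamma=(\gamma\otimes\id)F$.
\end{defn}

For actions on unital $C^*$-algebras the existence of frames is equivalent to
freeness \cite[Lemma~3.3]{SW3}; here $\cB$ is the span of the spectral subspaces.
By a bundle {\it over $M$} we mean one for which $\cV$ is central in $\cB$ and
equals the algebra $S(M)$ of smooth functions on a compact manifold $M$. The
locally trivial bundles of \cite{D1,D2} are of this kind. Their frames are
obtained by stacking the local matrices $f_U\otimes u$, where the $f_U$ are real
and $\{f_U^2\}$ is a partition of unity.

Let $b,c$ be frames for $u,v$. Every $y\in\cE_u$ equals $(yb^*)b$, and $yb^*$
has entries in $\cV$. So has $cTb^*$, for $T\in\Mor(u,v)$. The matrix
$b\otimes c$ with entries $b_{\alpha i}c_{\beta k}$ is a frame for $u\times v$.
The formula
\[ \sigma_u(f)=bfb^* \]
defines a *-homomorphism from $\cV$ to matrices over $\cV$.

For $s\in\cT$ choose a frame $b$, and let $\Lambda_s$ be the family of elements
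$(d_s\lambda_i)^{1/2}b_{\alpha i}$. Write $\langle x,x'\rangle=E(xx'^*)$.
By \eqref{orth}, different spectral subspaces are orthogonal, and
\begin{equation}\label{inner}
\langle y_j,z_i\rangle=\delta_{ij}\,yz^*/(d_s\lambda_i)\qquad(y,z\in\cE_s).
\end{equation}
It follows that, for every $x\in\cB$,
\begin{equation}\label{parseval}
x=\sum_s\sum_{\zeta\in\Lambda_s}\langle x,\zeta\rangle\zeta,\qquad
E(xx^*)=\sum_s\sum_{\zeta\in\Lambda_s}
\langle x,\zeta\rangle\langle x,\zeta\rangle^*.
\end{equation}
Thus $\tau E$ is a state for every state $\tau$ on $\cV$, and it is faithful if
$\tau$ is.

Call $x$ {\it bounded} if $L-x^*x$ is a sum of elements $z^*z$ for some real
number $L$. The bounded elements form a *-subalgebra \cite{Sc}. We assume
throughout that all elements of the base $\cV$ of the given bundle $P$ are
bounded. This holds for $S(M)$, for $C^*$-algebras, and for their unital
*-subalgebras closed under holomorphic calculus. Entries of frames are bounded,
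hence so are all elements of $\cB$. Consequently the states of $\cB$ form a
compact set under pointwise convergence, and their GNS representations act by
bounded operators.

The subgroup $K$ acts on $\cB$ by $F_K=(\id\otimes j)F$. Let
$E_K=(\id\otimes h_K)F_K$ be the projection onto its fixed-point algebra $\cB^K$.
This algebra is spanned by the elements $y\xi$ with $y\in\cE_u$ and
$\xi\in\Mor_K(1,u)$. A state $\psi$ is {\it $K$-invariant} if $\psi=\psi E_K$.

Finally, a principal $K$-bundle $Q=(\cC,F_Q)$ has an {\it induced} $G$-bundle
$\Ind Q$. Its algebra is
\[
\bigl\{z\in\cC\otimes\cA:\ (F_Q\otimes\id)z=(\id\otimes(j\otimes\id)\phi)z\bigr\},
\]
with the coaction $\id\otimes\phi$. Applying $\id\otimes\epsilon$, one sees that
its rows of type $u$ are exactly the rows $yu=(\sum_iy_i\otimes u_{il})_l$, where
$y$ is a row of type $j(u)$ for $Q$. In particular the base is the same, and a
frame $b$ for $j(u)$ gives a frame $bu$ for $u$.

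\section{Reduction of the Structure Group}

\subsection{Classical Consideration}
Suppose for a moment that $P$ is locally trivial over $M$. A probability measure
on $M$ lifts to a $G_{cl}$-invariant measure on $P_{cl}$, and integration over
$P_{cl}$ is a tracial state on $\cB$. If the measure has full support, the null
ideal of this state is the ideal of $P_{cl}$. So the classical part can be
recovered from a trace, without mentioning points or charts. We shall take this
as the general construction. Two things have to be proved: that the trace
exists, and that its support is a principal bundle over essentially the same
base.

\subsection{Quantum Consideration}
For a frame $b$ of $u$ and a tracial state $\tau$ on $\cV$, put
\[
\rk_u=\sum_{\alpha,i}b_{\alpha i}b_{\alpha i}^*\in\cV,\qquad
\tau_u=(\Tr\otimes\tau)\sigma_u .
\]
The functional $\tau_u$ is a positive trace with $\tau_u(1)=\tau(\rk_u)$. It does
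not depend on the frame, because another frame $b'$ equals $(b'b^*)b$.

\begin{defn}
The bundle $P$ has {\it classical rank} if $\tau(\rk_u)=n_u$ for every $u$ and
every tracial state $\tau$ on $\cV$. A tracial state $\tau$ is {\it invariant} if
$\tau_u=n_u\tau$ for every $u$.
\end{defn}

Classical rank holds if $[bb^*]=n_u[1]$ in $K_0(\cV)$ for all $u$, for example if
there are square unitary frames. Over $M$ the function $\rk_u$ is the rank of the
vector bundle whose sections form $\cE_u$. Classical rank then means
$\rk_u=n_u$, and it makes every state on $S(M)$ invariant.

For the rest of this section, $G$ is coamenable and $P$ has classical rank.

\begin{lem}\label{trace}
(i) A tracial state on $\cB$ restricts to an invariant one on $\cV$.

(ii) If $\cV$ has a tracial state $\tau$, then $\cB$ has a tracial state. If
$\tau$ is invariant, the latter can be chosen to extend $\tau$.
\end{lem}

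\begin{proof}
Statement (i) follows from $(\Tr\otimes\psi)(bfb^*)=(\Tr\otimes\psi)(fb^*b)$.

For (ii), define positive functionals on $\cB$ by
\[
\psi_s(x)=\frac1{n_s^2}\sum_{\zeta\in\Lambda_s}\tau E(\zeta x\zeta^*),\qquad
\psi_\Phi=\frac1{|\Phi|}\sum_{s\in\Phi}n_s^2\psi_s .
\]
By \eqref{inner}, the restriction of $\psi_s$ to $\cV$ is $\tau_s/n_s$. So all
these functionals are states, and they extend $\tau$ if $\tau$ is invariant.
For $x\in\cB$ put
\[
I_x(s,t)=\sum_{\zeta\in\Lambda_s}\sum_{\zeta'\in\Lambda_t}
\tau\bigl(\langle\zeta x,\zeta'\rangle\langle\zeta x,\zeta'\rangle^*\bigr)\ge0 .
\]
Formula \eqref{parseval} gives $\sum_tI_x(s,t)=n_s^2\psi_s(xx^*)$. Since
$\langle\zeta x,\zeta'\rangle^*=\langle\zeta'x^*,\zeta\rangle$ and $\tau$ is a
trace, $I_x(s,t)=I_{x^*}(t,s)$. The terms with both indices in $\Phi$ therefore
cancel, and
\[
|\Phi|\bigl(\psi_\Phi(xx^*)-\psi_\Phi(x^*x)\bigr)
=\sum_{s\in\Phi,\ t\notin\Phi}\bigl(I_x(s,t)-I_{x^*}(s,t)\bigr).
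\]
Let $w$ contain all irreducible representations occurring in $x$ and $x^*$. Then
$I_x(s,t)$ and $I_{x^*}(s,t)$ vanish unless $t$ occurs in $s\times w$. If $L$
bounds the values of all states on $xx^*$ and $x^*x$, we obtain
\[
|\psi_\Phi(xx^*)-\psi_\Phi(x^*x)|\le L\,|\partial_w\Phi|/|\Phi| .
\]
Choose $\Phi$ by \eqref{folner}, letting $w$ increase and $\varepsilon\to0$. Any
cluster point $\psi$ of the states $\psi_\Phi$ satisfies $\psi(xx^*)=\psi(x^*x)$
for all $x$. By polarization it is a trace.
\end{proof}

The next lemma is purely algebraic.

\begin{lem}\label{closure}
Let $\varrho\colon\cB\to W$ be a unital *-homomorphism and $N\subseteq W$ a
*-subalgebra containing $\varrho(\cV)$. Assume that, for every $u$ and every frame
$b$ of $u$, the matrices $\varrho(bC_ub^*)$ and $\varrho(b)f\varrho(b)^*$, with
$f\in N$, have entries in $N$. Then $\varrho(\cB^K)\subseteq N$.
\end{lem}

\begin{proof}
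Consider the scalar matrices $T\colon H_u\to H_v$ for which $\varrho(cTb^*)$ has
entries in $N$, where $b,c$ are frames for $u,v$. This property does not depend
on the frames. It holds for intertwiners and for $C_u$. It is preserved by linear
combinations and adjoints, and by compositions because $b^*b=1$.

Let $a$ be a frame for $w$. The $(\beta,\beta')$ block of
$(c\otimes a)(T\otimes1)(b\otimes a)^*$ is
\begin{equation}\label{block}
(cTb^*)\,\sigma_u\bigl((aa^*)_{\beta\beta'}\bigr).
\end{equation}
The $(\alpha,\alpha')$ block of $(a\otimes c)(1\otimes T)(a\otimes b)^*$ is
$a(cTb^*)_{\alpha\alpha'}a^*$. Hence the property passes to $T\otimes1$ and
$1\otimes T$, and so it holds for all $T\in\Mor_K(u,v)$. In particular
$y\xi=(yb^*)(b\xi)$ is mapped into $N$ for $y\in\cE_u$ and $\xi\in\Mor_K(1,u)$.
\end{proof}

\begin{pro}\label{key}
Let $\psi$ be any tracial state on $\cB$, and $\varrho$ its GNS representation.
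Then $\varrho(\cB^K)\subseteq\varrho(\cV)''$.
\end{pro}

\begin{proof}
Put $W=\varrho(\cB)''$ and $N=\varrho(\cV)''$. The state $\psi$ extends to a
faithful normal trace on $W$. We omit $\varrho$ from the notation, and give
matrices over $W$ the norm $\|Z\|_2^2=(\Tr\otimes\psi)(Z^*Z)$. Let $E_N$ be the
trace-preserving conditional expectation onto $N$, applied entrywise. It is the
orthogonal projection onto the matrices over $N$.

By weak continuity, $bfb^*$ has entries in $N$ for $f\in N$. In view of
Lemma~\ref{closure}, it is enough to show that
\[ Y=X-E_N(X),\qquad X=bC_ub^*, \]
vanishes. The matrix $X$ is hermitian, commutes with $\sigma_u(\cV)$, and
satisfies $X\sigma_u(1)=X$. As $E_N$ is an $N$-bimodule map, $Y$ has the same three
properties. Therefore
\[ \mu(f)=(\Tr\otimes\psi)\bigl(Y^2\sigma_u(f)\bigr) \]
is a positive trace on $\cV$ with $\mu(1)=\|Y\|_2^2$. Classical rank gives
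$\mu(\rk_s)=n_s\|Y\|_2^2$ for every $s\in\cT$.

Take a frame $c$ for $s$, and put $B=b\otimes c$ and $Z=B(C_u\otimes1)B^*$. By
\eqref{block}, the blocks of $Z-E_N(Z)$ are $Y\sigma_u((cc^*)_{\beta\beta'})$.
Since $cc^*$ is a projection,
\[ \|Z-E_N(Z)\|_2^2=\mu(\rk_s)=n_s\|Y\|_2^2 . \]
On the other hand, for $D\in\Mor(u\times s,u\times s)$ the matrix $BDB^*$ has
entries in $\cV$. Using $B^*B=1$ and the trace property, we find
\[
\|Z-E_N(Z)\|_2^2\le\|B(C_u\otimes1-D)B^*\|_2^2=\|C_u\otimes1-D\|_{HS}^2,
\]
where the last norm is the unnormalized Hilbert--Schmidt norm. Thus
\[ \|Y\|_2^2\le n_s^{-1}\|C_u\otimes1-D\|_{HS}^2 \]
for all $s$ and $D$. By Lemma~\ref{approx} of the Appendix, the infimum of the
right-hand side is zero.
\end{proof}

Note that $\varrho(\cV)''$ is canonically the GNS von Neumann algebra of the
restriction of $\psi$ to $\cV$, because $\psi$ is faithful on $W$.

\begin{thm}\label{main}
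Let $G$ be a coamenable compact matrix quantum group with maximal Kac subgroup
$K$, and let $P$ be a quantum principal $G$-bundle of classical rank over $\cV$.

(i) Restriction is a bijection from the $K$-invariant tracial states on $\cB$ to
the invariant tracial states on $\cV$. These sets are nonempty if $\cV$ has a
tracial state.

Now fix a faithful invariant tracial state $\tau$. Let $N$ be its GNS von Neumann
algebra, and $\varrho$ the GNS representation of its $K$-invariant tracial
extension $\psi$.

(ii) The coaction $F_K$ descends to $\varrho(\cB)$ and makes it a quantum
principal $K$-bundle $P_\tau$, over an algebra $\cV_\tau$ with
$\cV\subseteq\cV_\tau\subseteq N$.

(iii) Every $\gamma\in\cG(P)$ descends to $P_\tau$, and the resulting
homomorphism $\cG(P)\to\cG(P_\tau)$ is injective. Its image consists of those
$\gamma_0$ for which $\gamma_0(\varrho(b))\varrho(b)^*$ has entries in $\cV$ for
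all frames $b$ of $P$.

(iv) If $\cV_\tau=\cV$, then
\[ P\cong\Ind P_\tau,\qquad \cG(P)\cong\cG(P_\tau). \]
This is the case for all bundles over a manifold $M$, and also when $\cV$ is a von
Neumann algebra and $\tau$ is normal.
\end{thm}

\begin{proof}
(i) If $\psi'$ is a tracial state on $\cB$, then
$\psi'E_K=(\psi'\otimes h_K)F_K$ is a $K$-invariant tracial state with the same
restriction to $\cV$. So Lemma~\ref{trace} gives everything except injectivity.
Let $\psi_1,\psi_2$ be $K-$invariant tracial states which agree on $\cV$. Both are
normal in the GNS representation of $(\psi_1+\psi_2)/2$, so they agree on the weak
closure of $\cV$. By Proposition~\ref{key} they agree on $\cB^K$, and hence
$\psi_1=\psi_1E_K=\psi_2E_K=\psi_2$.

(ii) As $\psi$ is a trace, $\ker\varrho=\{x:\psi(x^*x)=0\}$. This ideal meets
$\cV$ trivially, and we identify $\cV$ with $\varrho(\cV)$. For $x\in\ker\varrho$
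write $F_K(x)=\sum_ix_i\otimes a_i$, with the $a_i$ orthonormal for $h_K$. Then
$\sum_i\psi(x_i^*x_i)=\psi E_K(x^*x)=0$, so $F_K$ descends. The fixed-point
algebra is $\cV_\tau=\varrho(\cB^K)$, which lies in $N$ by Proposition~\ref{key}.
If an isometry $R$ embeds a representation of $K$ in $j(u)$, then $\varrho(b)R$
is a frame for it. So $P_\tau$ is a principal bundle.

(iii) First observe that $\varrho$ is injective on each $\cE_u$. Indeed,
$\varrho(y)=0$ implies $yb^*=0$, and so $y=0$. Therefore
\[
\iota=(\varrho\otimes\id)F,\qquad \iota(y)=\varrho(y)u\quad(y\in\cE_u),
\]
is an equivariant *-monomorphism of $\cB$ into the algebra of $\Ind P_\tau$.

For $\gamma\in\cG(P)$, the state $\psi\gamma$ is a $K$-invariant tracial extension
of $\tau$. By (i) it equals $\psi$. Hence $\gamma$ induces a normal automorphism
of $\varrho(\cB)''$. This automorphism fixes $\cV$, hence $N$, hence $\cV_\tau$,
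and so it restricts to an element $\gamma_0\in\cG(P_\tau)$. The matrices
$\gamma(b)b^*$ have entries in $\cV$, which gives the stated condition. Since
$\gamma$ preserves every $\cE_u$, it is determined by $\gamma_0$.

Conversely, let $\gamma_0\in\cG(P_\tau)$ satisfy the condition, and put
$g=\gamma_0(\varrho(b))\varrho(b)^*$. For $y\in\cE_u$ we have
$\gamma_0(\varrho(y))=(yb^*)\,g\,\varrho(b)\in\varrho(\cE_u)$. The same holds for
$\gamma_0^{-1}$, whose matrix is $g^*$. Thus $\gamma_0\otimes\id$ restricts to an
automorphism of $\iota(\cB)$, and defines an element $\gamma\in\cG(P)$. Applying
$\id\otimes\epsilon$ gives $\varrho\gamma=\gamma_0\varrho$.

(iv) Assume $\cV_\tau=\cV$. The condition in (iii) then holds for every
$\gamma_0$. Every row $z$ of type $j(u)$ for $P_\tau$ equals
$(z\varrho(b)^*)\varrho(b)$, and so belongs to $\varrho(\cE_u)$. Hence $\iota$ is
onto.

If $\cV$ is a von Neumann algebra and $\tau$ is normal, then $N=\cV$. Finally, let
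$P$ be a bundle over $M$. By \eqref{pair} the elements
\begin{equation}\label{A}
A_{\alpha\beta}=\sum_i\lambda_ib_{\beta i}^*b_{\alpha i}
\end{equation}
belong to $S(M)$. For $f\in S(M)$, centrality and the trace property give
$\psi(f(bC_ub^*)_{\alpha\beta})=\tau(fA_{\alpha\beta})$. The entries of
$\varrho(bC_ub^*)$ lie in $N$, where $S(M)$ is weakly dense. It follows that
$\varrho(bC_ub^*)=A$. Now Lemma~\ref{closure}, applied to the subalgebra $S(M)$,
gives $\cV_\tau=S(M)$.
\end{proof}

\section{Bundles over Manifolds}

In this section $P$ is a bundle over $M$. Its {\it points} are the *-characters of
$\cB$. Each of them lies over a point of $M$, and together they form the set
$P_{cl}$. A point $\chi$ satisfies $\chi(\rk_u)=n_u$, and the functions $\rk_u$ are
locally constant. So if $M$ is connected and $P_{cl}$ is nonempty, $P$ has
classical rank.

For coamenable $G$, classical rank is in fact equivalent to the existence of a
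tracial extension of a faithful state $\tau$ of $S(M)$. One direction is
Theorem~\ref{main}. In the other, the computation in Lemma~\ref{trace}(i) gives
$\tau(f\rk_u)=n_u\tau(f)$ for all $f$.

\begin{pro}\label{ideal}
Let $G$ be coamenable and $P$ of classical rank. The ideal defining $P_\tau$ is
generated by the elements
\begin{equation}\label{gen}
\sum_i\lambda_i\,[\,b_{\alpha i},b_{\beta i}^*\,],
\end{equation}
where $b$ runs through the frames of all representations. In particular $P_\tau$
does not depend on $\tau$, and it has the same points as $P$.
\end{pro}

\begin{proof}
The elements \eqref{gen} are the entries of $bC_ub^*-A$, with $A$ as in \eqref{A}.
They are $K$-invariant and generate a *-ideal $\cJ$. We have just seen that
$\cJ\subseteq\ker\varrho$. By Lemma~\ref{closure}, $\cB/\cJ$ is a principal
$K$-bundle with base $S(M)$. The state that $\psi$ induces on it is $\tau E_K$,
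which is faithful by \eqref{parseval}. Thus $\cJ=\ker\varrho$. Characters vanish on
commutators, which gives the last statement.
\end{proof}

We shall write $P_K$ for this reduced bundle. The next result needs no assumption
on $G$. Recall from \cite{D2} that a local trivialization over $U$ is an
equivariant *-homomorphism $\pi_U\colon\cB\to S(U)\otimes\cA$ with three
properties. It sends $f\in S(M)$ to $f|_U\otimes1$. Its image contains
$S_c(U)\otimes\cA$, where $S_c(U)$ denotes the functions with compact support. It
is injective on $f\cB$ for each $f\in S_c(U)$.

\begin{pro}\label{loctriv}
Let $G$ be any compact matrix quantum group. A bundle $P$ over $M$ is locally
trivial if and only if it has a point over every point of $M$. In this case
$\cG(P)$ is the gauge group of the classical principal bundle $P_{cl}$.
\end{pro}

\begin{proof}
The condition is necessary, since $\pi_U$ can be composed with an evaluation and
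$\epsilon$. The last sentence will follow from \cite[Proposition~3.4]{D2}. It
remains to construct local trivializations.

Choose $u$ such that every $s\in\cT$ occurs in some power $u^k$, and a frame $b$
for $u$ of size $m\times n$. Write $b^k=b\otimes\dots\otimes b$. For
$T\in\Mor(u^k,u^l)$ the matrix $t_T=b^lT(b^k)^*$ is a smooth function on $M$. Let
$\Sigma$ be the manifold of isometries $\mathbb C^n\to\mathbb C^m$. If $\chi$ is a
point over $p\in M$, then $R=\chi(b)\in\Sigma$ satisfies
\begin{equation}\label{points}
t_T(p)=R^{\otimes l}T(R^{\otimes k})^*\qquad\text{for all }k,l,T.
\end{equation}

Conversely, a solution $R\in\Sigma$ of \eqref{points} defines a point by
\begin{equation}\label{char}
\chi(y\eta)=\bigl(y(b^k)^*\bigr)(p)\,R^{\otimes k}\eta\qquad(y\in\cE_{u^k}).
\end{equation}
Indeed, by semisimplicity the only linear relations among the elements $y\eta$,
besides bilinearity, are generated by $(yT)\eta=y(T\eta)$. These are respected
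because of \eqref{points}. Centrality of $S(M)$ makes $\chi$ multiplicative. We
have $\chi(b)=R$, so $\chi(b^*)R=1$ and $\chi(b^*)=\chi(b^*)RR^*=R^*$. As $\cB$ is
generated by $S(M)$ and the entries of $b$, the functional $\chi$ is hermitian.

Let $H$ be the group of $g\in U(n)$ with $g^{\otimes l}T=Tg^{\otimes k}$ for all
$k,l,T$. Decreasing chains of compact Lie groups terminate, so $H$ is defined by
finitely many intertwiners $T$. We include the identity of $u$ among them. The
right-hand sides of the corresponding equations \eqref{points} form a
$U(m)$-equivariant map from $\Sigma$ to a finite-dimensional vector space. Its
fibres are the right $H$-orbits. Since $\Sigma$ is homogeneous, the map is a
submersion onto a compact embedded orbit $O$.

By assumption, the left-hand sides form a smooth map $M\to O$. Near any point it
has a smooth lift $R\colon U\to\Sigma$. Each $R(p)$ lies in the $H$-orbit of a
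solution of the whole system \eqref{points}, and so is itself a solution. Thus
\eqref{char} defines a *-homomorphism $\chi\colon\cB\to S(U)$, which is the
restriction map on $S(M)$.

Put $\pi_U=(\chi\otimes\id)F$. This map is equivariant and has the first property.
Let $f\in S_c(U)$ and let $a$ be a frame for $s\in\cT$. The matrix $f\chi(a)^*a$
over $\cB$ is mapped to $f\otimes s$, which gives the second property. If
$y\in\cE_s$ and $\chi(fy)=0$, then $fya^*$ vanishes on $U$, hence on $M$, and
$fy=0$. By the linear independence of the elements $s_{ij}$, this gives the third.
\end{proof}

\section{Example}

Let $G=G_q$, with $0<q<1$, be the $q$-deformation of a compact simply connected
semisimple Lie group. It is coamenable \cite{Ba}, and its maximal Kac subgroup is
the undeformed maximal torus $\bT$ \cite{To}. We begin with a general base.

\begin{pro}\label{abelian}
Let $P$ be a $G_q$-bundle of classical rank over $\cV$.

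(i) If $\cV$ has a faithful invariant tracial state $\tau$, then $\cG(P)$ is
abelian. If moreover $N$ is a factor, then $\cG(P)$ embeds in $\bT$.

(ii) The first conclusion holds whenever $\cV$ is a simple unital $C^*$-algebra
with a tracial state. The second holds if this state is unique.
\end{pro}

\begin{proof}
By Theorem~\ref{main} it suffices to consider $\gamma\in\cG(P_\tau)$. The algebra
of $P_\tau$ is graded by the characters $\nu$ of $\bT$. Let the column $b$ be a
frame for $\nu$, and put $g_\nu=b^*\gamma(b)\in\cV_\tau$. For $y$ of degree $\nu$,
\[ \gamma(y)=(yb^*)\gamma(b)=yg_\nu . \]
For $f\in\cV_\tau$ we get $bfg_\nu=\gamma(bf)=bg_\nu f$, so $g_\nu$ is central in
$\cV_\tau$. Composition of gauge transformations multiplies the elements $g_\nu$,
and the group is therefore abelian. If $N$ is a factor, the $g_\nu$ are scalars of
modulus one and depend multiplicatively on $\nu$. They define a point of $\bT$.

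In (ii), an invariant tracial state exists by Theorem~\ref{main}(i), and it is
faithful by simplicity. A unique tracial state is a factor state.
\end{proof}

We turn to bundles over $M$. Principal torus bundles are well understood
\cite{ENO,SW1}, and we recall their description in the form needed here. Let $Q$
be a $\bT$-bundle over $M$. By the product rule for frames, multiplication
identifies $\cE_\nu\otimes_{S(M)}\cE_{\nu'}$ with $\cE_{\nu\nu'}$. So each
$\cE_\nu$ is the module of sections of a hermitian line bundle.

Fix a basis $\nu_1,\dots,\nu_r$ of the characters, and let $L_1,\dots,L_r$ be the
corresponding line bundles. Local unit sections $y_i$ of the $L_i$ are locally
unitary, and their ordered monomials are a local basis of the algebra. They obey
\begin{equation}\label{theta}
y_iy_j=\theta_{ij}\,y_jy_i\qquad(i<j),
\end{equation}
where the smooth functions $\theta_{ij}\colon M\to U(1)$ do not depend on the
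choice of the sections. Gluing by the transition functions of the $L_i$ shows
that the data $(L_i,\theta_{ij})$ determine $Q$, and that they can be prescribed
arbitrarily.

By a {\it covariant derivative} on $P$ we mean a lift of real vector fields $X$ on
$M$ to hermitian derivations $D_X$ of $\cB$ which commute with $F$, the lift being
linear over real functions.

\begin{pro}\label{class}
(i) The operations $P\mapsto P_K$ and $Q\mapsto\Ind Q$ give a bijection between
isomorphism classes of $G_q$-bundles of classical rank over $M$ and of
$\bT$-bundles over $M$. These classes are therefore parametrized by
\[ H^2(M,\mathbb Z)^r\times C^\infty(M,U(1))^{r(r-1)/2}. \]

(ii) For each of these bundles, $\cG(P)\cong C^\infty(M,\bT)$.

(iii) The bundle $P$ has a point over $p$ if and only if all $\theta_{ij}(p)=1$.
It is locally trivial if and only if all $\theta_{ij}$ are identically $1$.

(iv) The bundle $P$ admits a covariant derivative if and only if all $\theta_{ij}$
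are locally constant.
\end{pro}

\begin{proof}
(i) Theorem~\ref{main} gives $P\cong\Ind P_K$. Let $Q$ be a $\bT$-bundle. Each
$j(u)$ is a sum of $n_u$ characters, so $\Ind Q$ has classical rank. The map
$\id\otimes\epsilon$ is a $\bT$-equivariant *-homomorphism from its algebra onto
that of $Q$. If $\tau$ is a faithful state of $S(M)$, then $\tau E$ is a faithful
trace on $Q$, as one checks on the local monomials. Its pull-back is a
$\bT$-invariant tracial extension of $\tau$. Uniqueness in Theorem~\ref{main}(i)
shows that $(\Ind Q)_K=Q$.

(ii) The elements $g_\nu$ of the previous proof are now smooth $U(1)$-valued
functions, multiplicative in $\nu$. Every such family defines a gauge
transformation of $P_K$.

(iii) The relations \eqref{theta} admit a character over $p$ exactly when all
$\theta_{ij}(p)=1$. Apply Propositions~\ref{ideal} and~\ref{loctriv}.

(iv) We have $D_X(b)=\omega b$, where $\omega=D_X(b)b^*$ is a matrix over $S(M)$.
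The matrix $Z$ of generators \eqref{gen} then satisfies
$D_X(Z)=\omega Z+Z\omega^*$. So $D_X$ descends to $P_K$, where it multiplies each
$y_i$ by a function. Applying it to \eqref{theta} gives $X\theta_{ij}=0$.
Conversely, if the $\theta_{ij}$ are locally constant, any hermitian connections on
the $L_i$ define a covariant derivative $D$ on $P_K$. Then $D\otimes\id$ is one on
$\Ind P_K$.
\end{proof}

For the quantum $SU(2)$ group, which is the example of \cite{D2}, we have $r=1$.
Classical rank is then equivalent to local triviality. For the quantum $SU(3)$
group this is no longer so. Take $M=U(1)$ and $\theta_{12}(p)=p$. The set $P_{cl}$
is a single copy of $\bT$ lying over $p=1$, while the gauge group is the whole loop
group of $\bT$. If instead $\theta_{12}$ is a constant different from $1$, the
bundle has no points, but it has the same gauge group and admits covariant
derivatives.

\section{Concluding Remarks}

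Both main hypotheses are needed already when the base is a point. Let $J_1,J_2$ be
square matrices with $J_i\bar J_i=-1$ and $\Tr J_1^*J_1=\Tr J_2^*J_2$. Consider the
universal *-algebra generated by the entries of a unitary rectangular matrix $b$
subject to $b=J_2\bar bJ_1^{-1}$, where $\bar b=(b_{\alpha i}^*)$. By
\cite[Section~5]{BDV} it is nonzero, and it is a principal bundle over a point for
the free orthogonal quantum group of $J_1$, with frame $b$.

First let $J_1$ be the $2\times2$ matrix defining $SU_q(2)$ with $q+q^{-1}=4$, and
let $J_2$ be the standard symplectic $4\times4$ matrix. The structure group is
coamenable, but the rank is $4$ instead of $2$. The maps $b\mapsto gb$, for $g$ in
the compact symplectic group $Sp(2)$, are distinct gauge transformations. So the
gauge group is not abelian, and it cannot embed in that of a $\bT$-bundle.

Next let both matrices be $4\times4$, with $(J_1^*J_1)^{-1}$ and $(J_2^*J_2)^{-1}$
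diagonal and having different spectra $(a_i)$ and $(a'_\alpha)$. The bundle has
classical rank, and its defining relations give
$\sum_ia_ib_{\alpha i}^*b_{\alpha i}=a'_\alpha$. If $\psi$ were a tracial state,
the numbers $\psi(b_{\alpha i}^*b_{\alpha i})$ would form a doubly stochastic
matrix. Since $\prod a_i=\prod a'_\alpha=1$, strict concavity of the logarithm
would force the two spectra to coincide. So Theorem~\ref{main}(i) fails for this
group, which is not coamenable.

We do not know whether $\cV_\tau=\cV$ for every $C^*$-algebraic base. For this
reason the general conclusion of Theorem~\ref{main} is an embedding of gauge
groups. We have also not tried to extend the differential calculus and the
lagrangian of \cite{D2}. Proposition~\ref{class}(iv) shows that such an extension
meets a new obstruction when the functions $\theta_{ij}$ vary.

\appendix
\section{Approximation of the Modular Matrix}

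The estimate used in Proposition~\ref{key} concerns the quantum group alone.

\begin{lem}\label{approx}
If $G$ is coamenable, then for every representation $u$
\[
\inf\bigl\{n_s^{-1}\|C_u\otimes1-D\|_{HS}^2:\ s\in\cT,\
D\in\Mor(u\times s,u\times s)\bigr\}=0 .
\]
\end{lem}

\begin{proof}
It is enough to treat $u\oplus\bar u$, because $D$ can then be compressed to
$H_u\otimes H_s$. So assume that $u$ is equivalent to $\bar u$. Then
$\Tr\log C_u=0$, and the spectrum of $C_u$ lies in $[L^{-1},L]$ with $L=\|C_u\|$.
By Frobenius reciprocity the multiplicity $m_{st}$ of $t$ in $u\times s$ is
symmetric in $s,t\in\cT$.

Fix $s$, and let $p_t$ be the projection onto the $t$-isotypic part of
$u\times s$. The vector $\xi=\sum_i\lambda_i^{1/2}\bar e_i\otimes e_i$ is invariant
for $\bar u\times u$. Hence
\[
(\Tr\otimes\id)\bigl((C_u\otimes1)p_t\bigr)=(\xi^*\otimes1)(1\otimes p_t)(\xi\otimes1)
\]
belongs to $\Mor(s,s)$, and is a scalar. This scalar is $m_{st}d_t/d_s$, since
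$\Tr((C_u\otimes C_s)p_t)=m_{st}d_t$. For $m_{st}\neq0$ we conclude that
\begin{equation}\label{beta}
\beta_{st}:=\frac{\Tr((C_u\otimes1)p_t)}{\Tr p_t}=\frac{d_t\,n_s}{n_t\,d_s}.
\end{equation}
The first expression shows that $\beta_{st}\in[L^{-1},L]$, and the second that
$\beta_{ts}=\beta_{st}^{-1}$. Put $D_s=\sum_t\beta_{st}p_t$. By \eqref{beta},
\begin{equation}\label{mean}
\Tr\bigl((C_u\otimes1)D_s^{-1}\bigr)=\sum_t\Tr p_t=n_un_s .
\end{equation}

The function $x-1-\log x$ has second derivative $x^{-2}$. Taylor's formula at
$x=1$ therefore gives, for $\lambda,\beta\in[L^{-1},L]$,
\[
(\lambda-\beta)^2\le2L^2\bigl(\lambda/\beta-1-\log\lambda+\log\beta\bigr).
\]
Let $q_\lambda$ be the spectral projections of $C_u\otimes1$. Take
$\beta=\beta_{st}$, multiply the inequality by $\Tr(q_\lambda p_t)\ge0$, and sum
over $\lambda$ and $t$. The first two terms on the right cancel by \eqref{mean},
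and the third sums to zero. What remains is
\[
\|C_u\otimes1-D_s\|_{HS}^2\le2L^2\sum_tm_{st}\,n_t\log\beta_{st}.
\]

Now multiply by $n_s$ and sum over a finite set $\Phi\subseteq\cT$. The expression
$m_{st}n_sn_t\log\beta_{st}$ is antisymmetric, so the terms with $t\in\Phi$ cancel.
Let $\partial\Phi$ consist of those $s\in\Phi$ for which $u\times s$ has a component
outside $\Phi$. Using $\sum_tm_{st}n_t=n_un_s$, we arrive at
\[
\sum_{s\in\Phi}\frac{n_s^2}{|\Phi|}\cdot\frac{\|C_u\otimes1-D_s\|_{HS}^2}{n_s}
\le2L^2n_u\log L\cdot\frac{|\partial\Phi|}{|\Phi|}.
\]
The left-hand side is an average of the quantities in the statement. The
right-hand side can be made arbitrarily small by the left-handed form of
\eqref{folner}.
\end{proof}

\begin{thebibliography}{BDV}
\bibitem[Ba]{Ba} T. Banica, {\it Representations of compact quantum groups and
subfactors}, J. Reine Angew. Math. {\bf 509} (1999), 167--198.
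\bibitem[Be]{Be} E. B\'edos, {\it Notes on hypertraces and $C^*$-algebras},
J. Operator Theory {\bf 34} (1995), 285--306.
\bibitem[BDV]{BDV} J. Bichon, A. De Rijdt, S. Vaes, {\it Ergodic coactions with
large multiplicity and monoidal equivalence of quantum groups}, Commun. Math.
Phys. {\bf 262} (2006), 703--728.
\bibitem[C]{C} A. Connes, {\it Classification of injective factors}, Ann. of Math.
{\bf 104} (1976), 73--115.
\bibitem[D1]{D1} M. \DJ ur\dj evi\'c, {\it Geometry of quantum principal bundles
I}, Commun. Math. Phys. {\bf 175} (1996), 457--520.
\bibitem[D2]{D2} M. \DJ ur\dj evi\'c, {\it Quantum principal bundles and
corresponding gauge theories}, J. Phys. A {\bf 30} (1997), 2027--2054.
\bibitem[D3]{D3} M. \DJ ur\dj evi\'c, {\it Quantum gauge transformations and
braided structure on quantum principal bundles}, arXiv:q-alg/9605010.
\bibitem[ENO]{ENO} S. Echterhoff, R. Nest, H. Oyono-Oyono, {\it Principal
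non-commutative torus bundles}, Proc. London Math. Soc. {\bf 99} (2009), 1--31.
\bibitem[HI]{HI} F. Hiai, M. Izumi, {\it Amenability and strong amenability for
fusion algebras with applications to subfactor theory}, Internat. J. Math.
{\bf 9} (1998), 669--722.
\bibitem[Ky]{Ky} D. Kyed, {\it $L^2$-Betti numbers of coamenable quantum groups},
M\"unster J. Math. {\bf 1} (2008), 143--179; arXiv:0704.1582.
\bibitem[NT]{NT} S. Neshveyev, L. Tuset, {\it Compact Quantum Groups and Their
Representation Categories}, Soci\'et\'e Math\'ematique de France, 2013.
\bibitem[NY1]{NY1} S. Neshveyev, M. Yamashita, {\it Classification of non-Kac
compact quantum groups of $SU(n)$ type}, Int. Math. Res. Not. (2016), 3356--3391;
arXiv:1405.6574.
\bibitem[NY2]{NY2} S. Neshveyev, M. Yamashita, {\it Poisson boundaries of monoidal
categories}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 50} (2017), 927--972.
\bibitem[Sc]{Sc} K. Schm\"udgen, {\it An Invitation to Unbounded Representations
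of *-Algebras on Hilbert Space}, Springer, 2020.
\bibitem[SW1]{SW1} K. Schwieger, S. Wagner, {\it Part I, Free actions of compact
Abelian groups on $C^*$-algebras}, Adv. Math. {\bf 317} (2017), 224--266.
\bibitem[SW3]{SW3} K. Schwieger, S. Wagner, {\it Part III, Free actions of compact
quantum groups on $C^*$-algebras}, SIGMA {\bf 13} (2017), 062.
\bibitem[So]{So} P. M. So\l tan, {\it Quantum Bohr compactification}, Illinois J.
Math. {\bf 49} (2005), 1245--1270.
\bibitem[To]{To} R. Tomatsu, {\it A characterization of right coideals of quotient
type and its application to classification of Poisson boundaries}, Commun. Math.
Phys. {\bf 275} (2007), 271--296.
\bibitem[Wa]{Wa} S. Wagner, {\it Reduction of structure groups for noncommutative
principal bundles}, arXiv:2610.26590.
\bibitem[W1]{W1} S. L. Woronowicz, {\it Compact matrix pseudogroups}, Commun.
Math. Phys. {\bf 111} (1987), 613--665.
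\bibitem[W2]{W2} S. L. Woronowicz, {\it Tannaka--Krein duality for compact matrix
pseudogroups. Twisted $SU(N)$ groups}, Invent. Math. {\bf 93} (1988), 35--76.
\end{thebibliography}
\end{document}
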